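\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\title{\bf Zeta functions of random hyperelliptic curves\\ modulo powers of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite field $\F_q$ of odd order. The zeta function of a random hyperelliptic curve of genus $g$ over $\F_q$ is commonly modelled by an Euler product with independent factors. The Euler factors themselves can follow this model only in degrees up to about $\log_q g$. We determine how far the model describes the zeta function modulo $2^k$: the first $J$ coefficients follow it in total variation if and only if $J=o(g)$. The approximation has a power saving and holds for arbitrary integer polynomials in the Euler factors. It follows that, in this range and over extensions of large degree, the known congruences are the only $2$--adic constraints on point counts. A variant of the argument shows that the exponential growth rate in $g$ of the number of isogeny classes of hyperelliptic Jacobians tends to infinity with $q$. The proofs treat each large prime factor of the defining polynomial as a pseudorandom generator.
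\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Hyperelliptic curves and random Euler products}

Let $q$ be an odd prime power, and let $\cH_n$ be the set of monic squarefree polynomials of degree $n$ in $\F_q[x]$. Each $f\in\cH_n$ defines a curve $C_f\colon y^2=f(x)$ of genus $g=\lfloor (n-1)/2\rfloor$. Up to a factor $1-T$ when $n$ is even, the numerator of its zeta function is
$$L(T,\chi_f)=\prod_P\big(1-\chi_f(P)T^{\deg P}\big)^{-1},\qquad \chi_f(P)=\leg{f}{P}.$$
Here $P$ runs over the \emph{primes}, the monic irreducible polynomials. We study this polynomial for $f$ uniformly distributed in $\cH_n$, with $q$ fixed and $n$ large.

The standard model replaces the symbols $\chi_f(P)$ by independent random variables $X_P$ with
\begin{equation}\label{MODEL}
\Pr(X_P=0)=\frac{1}{|P|+1},\qquad \Pr(X_P=1)=\Pr(X_P=-1)=\frac{|P|}{2(|P|+1)},
\end{equation}
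where $|P|=q^{\deg P}$. Write $L(T,X)$ for the resulting power series. On any fixed finite set of primes the symbols converge to this model \cite{KR,BDF}, so the model describes any fixed number of coefficients of $L(T,\chi_f)$.

The first $J$ coefficients involve all primes of degree at most $J$. Once $J>(1+\varepsilon)\log_q n$, the symbols at these primes are very far from independent: there are fewer than $q^n$ polynomials $f$, while each outcome of the model has probability at most $2^{-q^J/2J}$. Thus independence of the symbols can account for only about $\log_q g$ of the $g$ coefficients that determine the zeta function. The problem is to find out how many coefficients the model really governs. We solve this problem modulo every power of $2$. Below, $\dTV$ is total variation distance.\\[-.5em]

\noindent{\bf Theorem \ref{RANGE} (The range of the model modulo $2^k$).} {\it Fix $q$ and $k\geq1$, and let $J=J(n)\geq 1$. Then
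$$\dTV\Big(L(T,\chi_f) \bmod (2^k,T^{J+1}),\ \ L(T,X)\bmod (2^k,T^{J+1})\Big)\longrightarrow0\qquad(n\to\infty)$$
if and only if $J/n\to0$.}\\[-.5em]

The positive half is a special case of a quantitative statement. Let $h_J(\chi_f)$ be the product of the prime factors of $f$ of degree at most $J$. Let $h_J(X)$ be the product of the primes of degree at most $J$ with $X_P=0$.\\[-.5em]

\noindent{\bf Theorem \ref{MAIN} (Approximation by the model).} {\it Let $n\geq2$ and $J,k\geq1$. Let $S=(S_1,\ldots,S_J)$ be any tuple of polynomials in $\Z[\,x_P\mid \deg P\leq J\,]$. Then
$$\dTV\Big(\big(h_J(\chi_f),\,S(\chi_f)\bmod 2^k\big),\ \big(h_J(X),\,S(X)\bmod 2^k\big)\Big)\ \ll\ 2^k\,(J/n)^{1/6},$$
with an absolute implied constant.}\\[-.5em]

There is no restriction on the degrees or coefficients of the $S_j$. The theorem therefore applies equally to the first $J$ coefficients of any twisted series $\sum_m a(m)\chi_f(m)T^{\deg m}$ with $a(m)\in\Z$. For example, $a(m)$ may be the Dirichlet coefficients of an elliptic curve over $\F_q(x)$. The modulus may grow like a small power of $n/J$.

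The proof has three steps. By Weil's theorem, the residue symbols of one random prime of large degree pass every parity test. By an argument of Viola \cite{Viola}, a sum of $k$ independent vectors with this property passes every polynomial test of degree $k$. Finally, $S\bmod 2^k$ is built from tests of degree less than $k$, and almost every $f$ has $k$ large prime factors.

\subsection*{Point counts and isogeny classes}

Let $W_j$ be the number of points of $C_f(\F_{q^j})$ fixed by the hyperelliptic involution, and let $v(j)$ be the $2$--adic valuation of $j$. Costa, Donepudi, Fernando, Karemaker, Springer and West \cite[Section 4]{Costa} proved that
\begin{equation}\label{WJ}
w_j=\frac{2(q^j+1)-W_j-\#C_f(\F_{q^j})}{2^{v(j)+1}}
\end{equation}
is always an integer. We show that its binary digits are completely unconstrained.\\[-.5em]

\noindent{\bf Corollary \ref{UNIFORM} (Equidistribution of point counts).} {\it Fix $q$ and $k$. Suppose $j_0<J$, $j_0\to\infty$ and $J/n\to0$. Then, up to $o(1)$ in total variation, the vector $(w_j\bmod 2^k)_{j_0<j\leq J}$ is uniformly distributed and independent of $h_J(\chi_f)$.}\\[-.5em]

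For large $q$ we can control many digits of almost all of the first $g$ point counts, by choosing the factorization type of $f$.\\[-.5em]

\noindent{\bf Theorem \ref{COUNT} (The number of isogeny classes).} {\it Let $k\geq5$, $\log_2q\geq k^32^k$ and $g\geq4k^2$. Then the Jacobians of hyperelliptic curves of genus $g$ over $\F_q$ lie in at least $2^{(k-3)g}$ isogeny classes. In particular, for large odd $q$ and large $g$ there are at least
$$\left(\frac{c\log q}{(\log\log q)^3}\right)^{g}$$
such classes, where $c>0$ is absolute.}\\[-.5em]

Unlike Theorem \ref{RANGE}, this bound is probably far from sharp. There are $O(q^{2g})$ hyperelliptic curves, and we do not obtain a lower bound $q^{cg}$ with $c$ independent of $q$. Our method also says nothing about odd moduli.

\subsubsection*{Sample computations}

Section \ref{EXAMPLES} works out two consequences. In both, $q$ is fixed, $j\to\infty$ and $j=o(g)$.
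\begin{itemize}
\item {\bf (Proposition \ref{PRIMEDEG}).} If $n$ is odd and $j$ is prime, the probability that $\#C_f(\F_{q^j})\equiv a\pmod{2^k}$ tends to
$$2^{-k}\Big(1-(-1)^a\Big(\frac{q-1}{q+1}\Big)^{q}\Big).$$
\item {\bf (Proposition \ref{ATOMS}).} No value of $\#C_f(\F_{q^j})$ is taken by a positive proportion of the curves.
\end{itemize}

\subsection*{Related work}

\subsubsection*{Fixed $q$ and large genus}
The model (\ref{MODEL}) is due to Kurlberg and Rudnick \cite{KR} for primes of degree one. See \cite{BDF} for primes of higher degree and for cyclic covers. Rudnick \cite{Rudnick} computed mean values of point counts over extensions of degree comparable to $g$.

The closest earlier work is \cite{Costa}. It determines the zeta function modulo $2$ from the degrees of the prime factors of $f$; Hall \cite{Hall} treats such congruences for more general covers. The reductions modulo $2$ found in \cite{Costa} are indexed by partitions into distinct parts, and all of them occur. This yields $\exp(c\sqrt g)$ isogeny classes, the best earlier lower bound we know for fixed $q$. Gorokhovsky and Liu \cite{GL} recently found the distribution of a different $2$--adic invariant, the $4$--rank of the Picard group. We know of no earlier distribution result for the coefficients modulo $4$ in degrees much larger than $\log_q g$.

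\subsubsection*{Large $q$}
When $q$ is large compared with $g$, monodromy and the Chebotarev theorem describe the zeta function modulo a fixed integer; see Chavdarov \cite{Chav} and Achter \cite{Achter}. Lipnowski and Tsimerman \cite{LT} discuss the difficulty of counting curves and abelian varieties when $q$ is fixed.

\subsubsection*{Techniques}
Weil's theorem was used to construct small-bias distributions by Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}. Sums of such distributions were studied by Bogdanov--Viola \cite{BV}, Lovett \cite{Lovett} and Viola \cite{Viola}. Proposition \ref{VIOLA} is Viola's theorem, with his proof, stated for the nonclassical polynomials of Tao and Ziegler \cite{TZ}. Lemma \ref{SMOOTH} is a squarefree version of a result of Arratia, Barbour and Tavar\'e \cite{ABT}. The idea of reaching higher $2$--adic digits by varying several prime factors at once is central to Smith's work on class groups \cite{Smith}. The argument of Section \ref{ISOGENY} shares this idea but does not use governing fields.

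\section{Foundations: quadratic characters and small bias}

In this section we fix notation and prove the two general estimates that we need. The only deep input is the Riemann hypothesis for curves.

\subsection{Primes and Euler products}

\begin{notn}{\bf (Primes; total variation).}
Let $\cP_j$ be the set of primes of degree $j$, and put $\nu_j=|\cP_j|$. We write $\mathbf e(t)=e^{2\pi it}$. The distance $\dTV$ between two discrete random variables is half the $\ell^1$ distance between their laws. It does not increase when the same function is applied to both. Implied constants are absolute unless indicated otherwise.
\end{notn}

From $\sum_{d\mid j}d\nu_d=q^j$ and $q\geq 3$ we get
\begin{equation}\label{PNT}
0\ \leq\ q^j-j\nu_j=\sum_{d\mid j,\ d<j}d\nu_d\ \leq\ \tfrac32q^{j/2},\qquad\qquad \frac{q^j}{2j}\leq\nu_j\leq\frac{q^j}{j}.
\end{equation}
We also use $|\cH_n|=q^n-q^{n-1}$ for $n\geq2$. Thus a given prime $P$ divides $f$ with probability at most $\frac32|P|^{-1}$.

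\begin{defn}{\bf (Statistics of an Euler product).}
Let $x=(x_P)$ take values in $\{0,\pm1\}$. Let $r_j(x)$ and $t_j(x)$ be the numbers of $P\in\cP_j$ with $x_P=0$ and with $x_P=-1$, respectively. Put
$$L(T,x)=\prod_P(1-x_PT^{\deg P})^{-1},\qquad h_y(x)=\prod_{\deg P\leq y,\ x_P=0}P,\qquad w_j(x)=\sum_{d\mid j,\ j/d\text{ odd}}\frac{d}{2^{v(j)}}\,t_d(x).$$
The coefficients in the last sum are odd integers.
\end{defn}

Write $TL'(T,x)/L(T,x)=\sum_j\psi_j(x)T^j$. Then
\begin{equation}\label{PSI}
\psi_j(x)=\sum_{d\mid j}d\sum_{P\in\cP_d}x_P^{j/d}=q^j-\sum_{d\mid j}d\,r_d(x)-2^{v(j)+1}w_j(x).
\end{equation}
The affine curve $y^2=f(x)$ has $q^j+\psi_j(\chi_f)$ points over $\F_{q^j}$. At infinity there is one ramified point if $n$ is odd, and there are two unramified points if $n$ is even. It follows that $w_j(\chi_f)$ is the integer defined in (\ref{WJ}).

\begin{lem}{\bf (Weil's bound).}\label{WEIL}
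Let $M$ be monic, squarefree and nonconstant, and let $Q$ be uniform in $\cP_d$. Then
$$\big|\E\leg{Q}{M}\big|\leq2(\deg M+1)\,q^{-d/2}.$$
If all prime factors of $M$ have degree at most $J$, this is at most $3q^{J-d/2}$.
\end{lem}

\begin{proof}
The Jacobi symbol modulo $M$ is a nontrivial Dirichlet character. By Weil's theorem, its $L$--function is a polynomial of degree less than $\deg M$ whose inverse roots have absolute value $1$ or $\sqrt q$; see \cite{Rosen}. Take the logarithmic derivative and remove the proper prime powers using (\ref{PNT}). This gives
$$d\,\Big|\sum_{Q\in\cP_d}\leg QM\Big|\leq(\deg M+1)q^{d/2}.$$
Now divide by $d\nu_d\geq q^d/2$. In the last case, $\deg M+1\leq1+\sum_{j=1}^Jq^j\leq\frac32q^J$.
\end{proof}

\subsection{Small bias and polynomial phases}

Let $V=\F_2^N$, and let $U$ be uniform in $V$.

\begin{defn}{\bf (Small bias; degree of a phase).}
A random vector $Y\in V$ is \emph{$\delta$--biased} if $|\E(-1)^{\xi\cdot Y}|\leq\delta$ for every nonzero $\xi\in V$. A \emph{phase} is a function $\varphi\colon V\to\C$ with $|\varphi|=1$. Put $\partial_a\varphi(z)=\varphi(z+a)\overline{\varphi(z)}$. The phase has \emph{degree at most $r$} if $\partial_{a_1}\cdots\partial_{a_{r+1}}\varphi=1$ for all $a_1,\ldots,a_{r+1}\in V$.
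\end{defn}

Translation preserves degree. If $\varphi$ has degree at most $r+1$, then $z\mapsto\varphi(z+a)\overline{\varphi(z+b)}$ is a translate of $\partial_{a+b}\varphi$, so it has degree at most $r$.

\begin{lem}{\bf (Residues modulo $2^k$ have low degree).}\label{DEGREE}
Let $F\colon V\to\Z$ be an integer linear combination of the characters $z\mapsto(-1)^{\xi\cdot z}$. Then $\mathbf e(F/2^k)$ has degree at most $k-1$.
\end{lem}

\begin{proof}
The operator $F(z)\mapsto F(z+a)-F(z)$ multiplies each character by $0$ or $-2$. After $k$ such operators, all values are divisible by $2^k$.
\end{proof}

\begin{prop}{\bf (Sums of small-bias vectors; Viola \cite{Viola}).}\label{VIOLA}
Let $r\geq1$, and let $Y_1,\ldots,Y_r$ be independent and $\delta$--biased. Then every phase $\varphi$ of degree at most $r$ satisfies
$$\big|\E\varphi(Y_1+\cdots+Y_r)-\E\varphi(U)\big|\leq\varepsilon_r:=16\,\delta^{1/2^{r-1}}.$$
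\end{prop}

\begin{proof}
We may assume $0<\delta\leq1$. A phase of degree at most $1$ is a constant times a character, which settles the case $r=1$.

Assume the result for $r$, and let $\varphi$ have degree at most $r+1$. Put $W=Y_1+\cdots+Y_r$, $Y=Y_{r+1}$ and $\beta=|\E\varphi(U)|$. Let $\Delta=|\E\varphi(W+Y)-\E\varphi(U)|$. Let $U'$ and $Y'$ be independent copies of $U$ and $Y$.

First, for fixed $Y$ and $U'$, apply the inductive hypothesis to $z\mapsto\varphi(z+Y)\overline{\varphi(z+Y+U')}$. Averaging over $U'$ replaces the second factor by $\overline{\E\varphi(U)}$, both at $z=W$ and at $z=U$. Hence
$$\beta\Delta\leq\varepsilon_r.$$

Second, the Cauchy--Schwarz inequality, the inductive hypothesis and Parseval's identity give
\begin{align*}
|\E\varphi(W+Y)|^2&\leq\E\,\varphi(W+Y)\overline{\varphi(W+Y')}
\ \leq\ \E\,\varphi(U+Y)\overline{\varphi(U+Y')}+\varepsilon_r\\
&=\sum_\xi|\widehat\varphi(\xi)|^2\,\big|\E(-1)^{\xi\cdot Y}\big|^2+\varepsilon_r\ \leq\ \beta^2+\delta^2+\varepsilon_r.
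\end{align*}
Hence $\Delta\leq2\beta+\delta+\sqrt{\varepsilon_r}$.

Use the first bound if $\beta\geq\sqrt{\varepsilon_r}$, and the second otherwise. Since $\delta\leq\sqrt{\varepsilon_r}$, in both cases $\Delta\leq4\sqrt{\varepsilon_r}=\varepsilon_{r+1}$.
\end{proof}

\section{The range of the random model}

We first show that the small prime factors of $f$ follow the model. We then use the large prime factors to randomize the remaining symbols. Last, we show that the model fails when $J$ is comparable to $n$.

\subsection{Small prime factors}

\begin{lem}{\bf (Ramified primes follow the model).}\label{SMOOTH}
For integers $n\geq 2$ and $1\leq y\leq n$,
$$\dTV\big(h_y(\chi_f),h_y(X)\big)\ll\eta:=\sqrt{y/n}+q^{-y/2}.$$
\end{lem}

\begin{proof}
We may assume that $\eta$ is less than a small absolute constant; in particular $y\leq n/16$. Let $q^m\rho(m)$ be the number of monic squarefree polynomials of degree $m$ with no prime factor of degree at most $y$. Then $\rho(0)=1$, $0\leq\rho\leq1$, and
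$$\sum_m\rho(m)z^m=\prod_{e>y}\big(1+(z/q)^e\big)^{\nu_e}.$$
Logarithmic differentiation gives
$$m\rho(m)=\sum_{y<d\leq m}\lambda_d\,\rho(m-d),\qquad\lambda_d=q^{-d}\sum_{e\mid d,\ e>y}(-1)^{d/e-1}e\nu_e.$$
By (\ref{PNT}), $|\lambda_d-1|\leq3q^{-d/2}$ for $d>y$. With $\Sigma(t)=\sum_{s\leq t}\rho(s)$, we obtain
\begin{equation}\label{RHO}
m\rho(m)=\Sigma(m-y-1)+O(q^{-y/2}).
\end{equation}

Put $A=\Sigma(n-y-1)\geq1$. By (\ref{RHO}), $\rho(m)\ll A/n$ for $n/2\leq m\leq n$. So for $0\leq t\leq\sqrt{ny}$ we have $\Sigma(n-t-y-1)=A(1+O(t/n))$. A second use of (\ref{RHO}) gives
$$\rho(n-t)=\frac An\big(1+O(\eta)\big).$$

Now let $h$ be a product of distinct primes of degree at most $y$, with $\deg h\leq\sqrt{ny}$. Then
$$\Pr\big(h_y(\chi_f)=h\big)=\frac{\rho(n-\deg h)}{(1-1/q)\,|h|}=\frac{\kappa}{|h|}\big(1+O(\eta)\big),\qquad\Pr\big(h_y(X)=h\big)=\frac{\kappa'}{|h|},$$
where $|h|=q^{\deg h}$ and the constants $\kappa,\kappa'$ do not depend on $h$. Both random polynomials have expected degree at most $\frac32y$. By Markov's inequality, each has degree at most $\sqrt{ny}$ with probability $1-O(\eta)$. Summing over these $h$ shows that $\kappa=\kappa'(1+O(\eta))$, and the lemma follows.
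\end{proof}

\begin{lem}{\bf (There are many large prime factors).}\label{LARGE}
Let $1\leq D<y\leq n$ be integers, and let $\eta$ be as in Lemma \ref{SMOOTH}. The probability that $f$ has fewer than $k$ prime factors of degree greater than $D$ is $O(2^k\sqrt{D/y}+\eta)$.
\end{lem}

\begin{proof}
Let $\omega$ be the number of primes $P$ with $D<\deg P\leq y$ and $X_P=0$. By independence and (\ref{PNT}),
$$\Pr(\omega<k)\leq2^k\,\E\,2^{-\omega}\leq2^k\exp\Big(-\frac12\sum_{D<j\leq y}\frac{\nu_j}{q^j+1}\Big)\ll2^k\sqrt{D/y}.$$
Lemma \ref{SMOOTH} transfers this bound to $f$.
\end{proof}

\subsection{Approximation by the model}

\begin{thm}{\bf (Approximation by the model).}\label{MAIN}
Let $n\geq2$ and $J,k\geq1$. Let $S=(S_1,\ldots,S_J)$ be any tuple of polynomials in $\Z[\,x_P\mid\deg P\leq J\,]$. Then
$$\dTV\Big(\big(h_J(\chi_f),\,S(\chi_f)\bmod 2^k\big),\ \big(h_J(X),\,S(X)\bmod 2^k\big)\Big)\ \ll\ 2^k\,(J/n)^{1/6}.$$
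\end{thm}

\begin{proof}
Put $u=n/J$. We may assume that $u$ exceeds a large absolute constant and that $2^k\leq u^{1/6}$, since otherwise the bound is trivial. Set
$$D=\lceil Ju^{1/3}\rceil,\qquad y=\lfloor Ju^{2/3}\rfloor,$$
so that $4(J+1)\leq D<y\leq n$. Lemmas \ref{SMOOTH} and \ref{LARGE} give two facts:
\begin{itemize}
\item[(i)] $\dTV(h_J(\chi_f),h_J(X))\ll u^{-1/6}$, because $h_J$ is a function of $h_y$;
\item[(ii)] outside an event of probability $O(2^ku^{-1/6})$, the polynomial $f$ has at least $k$ prime factors of degree greater than $D$.
\end{itemize}
Condition on $h=h_D(\chi_f)$ and on the degrees $d_1,\ldots,d_r>D$ of the other prime factors of $f$. Assume $r\geq k$. By (i) and (ii), it suffices to prove the following. The conditional law of $S(\chi_f)\bmod2^k$ is within $O(u^{-1/6})$ of the law of $S(X)\bmod2^k$ given $h_J(X)=h_J(\chi_f)$.

\medskip\noindent\emph{Step 1: making the large factors independent.}
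Under the conditioning, $f=hQ_1\cdots Q_r$, where $(Q_s)$ is uniform among tuples of distinct primes of degrees $d_s$. Replace it by a tuple of independent uniform primes $Q_s\in\cP_{d_s}$. The cost in total variation is the probability of a repetition. Since $r\leq u\leq D^3$, this is at most
$$r^2D\,3^{-D}\leq D^7\,3^{-D}\ll u^{-1/6}.$$
Now also fix $Q_{k+1},\ldots,Q_r$.

\medskip\noindent\emph{Step 2: each large factor gives a small-bias vector.}
Let $\cR$ be the set of primes of degree at most $J$ that do not divide $h$, and put $V=\F_2^{\cR}$. For $s\leq k$, define $Y_s\in V$ by
$$(-1)^{Y_s(R)}=\leg{Q_s}{R},\qquad R\in\cR.$$
The symbols $\chi_f(R)$ for $R\in\cR$ are then encoded by $b+Y_1+\cdots+Y_k$, for a fixed $b\in V$. The other symbols of degree at most $J$ vanish. In the conditioned model, the corresponding vector is uniform in $V$.

For nonzero $\xi\in V$, we have $(-1)^{\xi\cdot Y_s}=\leg{Q_s}{M}$, where $M$ is the product of the primes in the support of $\xi$. By Lemma \ref{WEIL}, the independent vectors $Y_s$ are $\delta$--biased with
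$$\delta=3q^{J-D/2}\leq3^{-D/4}.$$

\medskip\noindent\emph{Step 3: comparing Fourier coefficients.}
Substitute $x_R=(-1)^{z(R)}$ for $R\in\cR$, and $x_P=0$ for the other primes of degree at most $J$. Every monomial in the $x_P$ becomes either zero or a character of $z\in V$. By Lemma \ref{DEGREE}, for each $c\in(\Z/2^k\Z)^J$ the phase
$$z\longmapsto\mathbf e\Big(2^{-k}\sum_jc_jS_j\Big)$$
has degree at most $k-1$, and so does its translate by $b$. By Proposition \ref{VIOLA}, the two laws on $(\Z/2^k\Z)^J$ have Fourier coefficients that differ by at most
$$16\,\delta^{1/2^{k-1}}\leq16\cdot3^{-D/2^{k+1}}\leq16\cdot3^{-Ju^{1/6}/2}.$$
By Fourier inversion, the probabilities of each point differ by at most the same amount. There are $2^{kJ}\leq u^{J/6}$ points. So the total variation distance is at most
$$16\big(u^{1/6}\,3^{-u^{1/6}/2}\big)^J\ll u^{-1/6}.$$
Averaging over $Q_{k+1},\ldots,Q_r$ completes the proof.
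\end{proof}

\subsection{Failure of the model in a linear range}

\begin{prop}{\bf (Failure modulo $2$).}\label{FAIL}
For each $\alpha>0$ there is $c(\alpha)>0$ with the following property. If $J\geq\alpha n$ and $n$ is large in terms of $\alpha$, then the reductions of $L(T,\chi_f)$ and $L(T,X)$ modulo $(2,T^{J+1})$ are at total variation distance at least $c(\alpha)$.
\end{prop}

\begin{proof}
The reduction of $L(T,x)$ determines $\psi_j(x)\bmod2$ for $j\leq J$. By (\ref{PSI}) and M\"obius inversion, it determines the parity of $r_j(x)$ for every odd $j\leq J$.

Put $\ell=\lceil2/\alpha\rceil$. Consider the event that $r_j(x)$ is odd for exactly $\ell$ odd values of $j$ in $(J/2,J]$. For $x=\chi_f$ this event is impossible, since it would force $\deg f>\ell J/2\geq n$.

For $x=X$, the numbers $r_j(X)$ are independent and binomial. By (\ref{PNT}), for $j\geq2$,
$$\frac1{5j}\leq\Pr\big(r_j(X)=1\big)\leq\Pr\big(r_j(X)\text{ is odd}\big)\leq\frac1j.$$
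There are $N=J/4+O(1)$ odd integers in $(J/2,J]$. So the event has probability at least
$$\binom N\ell(5J)^{-\ell}(1-2/J)^N,$$
which is bounded below in terms of $\ell$ when $J$ is large.
\end{proof}

\begin{thm}{\bf (The range of the model modulo $2^k$).}\label{RANGE}
Fix $q$ and $k\geq1$, and let $J=J(n)\geq1$. The total variation distance between the reductions of $L(T,\chi_f)$ and $L(T,X)$ modulo $(2^k,T^{J+1})$ tends to zero if and only if $J/n\to0$.
\end{thm}

\begin{proof}
The coefficients of $T,\ldots,T^J$ in $L(T,x)$ are integer polynomials in the $x_P$ with $\deg P\leq J$. If $J/n\to0$, apply Theorem \ref{MAIN} to them. Otherwise $J\geq\alpha n$ along a subsequence, for some $\alpha>0$. Reduce modulo $2$ and apply Proposition \ref{FAIL}.
\end{proof}

\section{Statistics on point counts and isogeny classes}

We now translate Theorem \ref{MAIN} into statements about points on curves. We then prove a variant for polynomials with one very large prime factor, which lets us count isogeny classes.

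\subsection{Equidistribution of point counts}

\begin{cor}{\bf (Equidistribution of point counts).}\label{UNIFORM}
Fix $q$ and $k$. Suppose $j_0<J$, $j_0\to\infty$ and $J/n\to0$. Let $U$ be uniform in $(\Z/2^k\Z)^{J-j_0}$ and independent of $f$. Then
$$\dTV\Big(\big(h_J(\chi_f),\,(w_j(\chi_f)\bmod2^k)_{j_0<j\leq J}\big),\ \big(h_J(\chi_f),\,U\big)\Big)\longrightarrow0.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{MAIN} with modulus $2^{k+1}$ to
$$S_j=\sum_{P\in\cP_j}x_P=\nu_j-r_j-2t_j.$$
The data $(h_J,S\bmod2^{k+1})$ determine every $t_j\bmod2^k$ with $j\leq J$, and hence every $w_j\bmod2^k$. So it suffices to prove the statement with $X$ in place of $\chi_f$.

Given $h_J(X)$, the numbers $t_j(X)$ are independent, and $t_j(X)$ is binomial with parameters $\nu_j-r_j(X)$ and $\frac12$. By Markov's inequality, $r_j(X)>\nu_j/2$ has probability at most $2q^{-j}$. Outside this event, the nontrivial Fourier coefficients of $t_j(X)\bmod2^k$ have absolute value at most $\cos(\pi/2^k)^{\nu_j/2}$. We may therefore replace the residues $t_j(X)\bmod 2^k$, for $j_0<j\leq J$, by independent uniform ones. The cost is at most
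$$\sum_{j>j_0}\Big(2q^{-j}+2^k\cos(\pi/2^k)^{\nu_j/2}\Big)=o(1).$$
Finally, $w_j$ is an odd multiple of $t_j$ plus a combination of the $t_d$ with $d<j$. So for fixed $t_1,\ldots,t_{j_0}$, the map $(t_j)_{j_0<j\leq J}\mapsto(w_j)_{j_0<j\leq J}$ is a bijection modulo $2^k$.
\end{proof}

\subsection{The number of isogeny classes}\label{ISOGENY}

The proof of Theorem \ref{MAIN} needs $k$ prime factors of degree greater than $2J$. To let $J$ approach $g$ we can afford only one. In the next proof the other factors are small, and their only role is to make a certain set of primes nonempty.

\begin{thm}{\bf (The number of isogeny classes).}\label{COUNT}
Let $k\geq5$, let $q$ be odd with $\log_2q\geq k^32^k$, and let $g\geq4k^2$. Then the curves $C_f$ with $f\in\cH_{2g+1}$ have at least $2^{(k-3)g}$ distinct zeta functions. Equivalently, their Jacobians lie in at least this many isogeny classes over $\F_q$.
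\end{thm}

The equivalence is Tate's theorem \cite{Tate}. Taking $k$ as large as possible gives the second bound stated in the introduction.

\begin{proof}
Put
$$n=2g+1,\qquad d=\lceil2n/k^2\rceil,\qquad m=n-(k-1)d,\qquad J=\lfloor(n-kd)/2\rfloor.$$
Then $m\geq2J+d$. Since $k\geq5$ and $g\geq4k^2$,
\begin{equation}\label{BITS}
k(J-d)\geq g\Big(k-2-\frac4k\Big)-\frac{k(k+3)}2\geq(k-3)g.
\end{equation}
The hypothesis on $q$ gives
\begin{equation}\label{QBIG}
q^{d/2}\geq2^{k+4}k^2d\qquad\text{and}\qquad q^{d/2^{k+1}}\geq2^{kn}.
\end{equation}

Choose $Q_1\in\cP_m$ and $Q_2,\ldots,Q_k\in\cP_d$ uniformly and independently, and put $f=Q_1\cdots Q_k$. No prime with degree in $(d,J]$ divides $f$. We will show that
$$\mathbf t=\big(t_j(\chi_f)\bmod2^k\big)_{d<j\leq J}$$
takes every possible value on squarefree $f$.

\medskip\noindent\emph{Step 1: reduction to a parity.}
Let $c=(c_j)$ be a nonzero element of $(\Z/2^k\Z)^{J-d}$, and let $2^\kappa$ be its order, so $1\leq\kappa\leq k$. Let $\cJ\neq\varnothing$ be the set of $j$ for which $c_j$ has order exactly $2^\kappa$. Put
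$$\Phi=\mathbf e\Big(2^{-k}\sum_jc_j\,t_j(\chi_f)\Big).$$
Fix $Q_{\kappa+1},\ldots,Q_k$. For $s\leq\kappa$, let $Q_s^0$ and $Q_s^1$ be independent copies of $Q_s$. Applying the Cauchy--Schwarz inequality $\kappa$ times gives
\begin{equation}\label{BOX}
|\E\Phi|^{2^\kappa}\leq\E\prod_{\omega\in\{0,1\}^\kappa}\Phi\big(Q_1^{\omega_1},\ldots,Q_\kappa^{\omega_\kappa}\big)^{(-1)^{|\omega|}}.
\end{equation}
A prime $R\in\cP_j$ contributes $\frac12(1-\chi_f(R))$ to $t_j$. The alternating sum of this contribution over $\omega$ is
$$\pm\frac12\prod_{s=1}^\kappa\Big(\leg{Q_s^0}{R}-\leg{Q_s^1}{R}\Big).$$
This equals $\pm2^{\kappa-1}$ if $\leg{Q_s^0Q_s^1}{R}=-1$ for all $s\leq\kappa$, and it vanishes otherwise. Moreover, $\mathbf e(\pm2^{\kappa-1}c_j/2^k)$ is $-1$ for $j\in\cJ$ and $1$ for all other $j$. So the product in (\ref{BOX}) equals $\leg{Q_1^0Q_1^1}{M}$, where $M$ is the product of the primes in
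$$\cR=\Big\{R\ \Big|\ \deg R\in\cJ,\ \ \leg{Q_s^0Q_s^1}{R}=-1\text{ for }2\leq s\leq\kappa\Big\}.$$
The set $\cR$ does not depend on $Q_1^0$ or $Q_1^1$. If $\cR\neq\varnothing$, then by Lemma \ref{WEIL} the average over these two primes is at most $9q^{2J-m}\leq9q^{-d}$.

\medskip\noindent\emph{Step 2: the set $\cR$ is almost always nonempty.}
The primes $Q_s^0,Q_s^1$ with $2\leq s\leq\kappa$ are all distinct, except with probability at most $4k^2dq^{-d}$. Suppose that they are distinct. Pick $j\in\cJ$, and average
$$\prod_{s=2}^\kappa\Big(1-\leg{Q_s^0Q_s^1}{R}\Big)$$
over $R\in\cP_j$. Apart from the constant term $1$, the expanded product has fewer than $2^{k-1}$ terms $\pm\leg NR$. In each of them $N$ is monic, squarefree and nonconstant, of even degree less than $2kd$. Quadratic reciprocity gives $\leg NR=\leg RN$. By Lemma \ref{WEIL}, each term has average at most $4kdq^{-d/2}$ in absolute value. By (\ref{QBIG}), the total average is positive, so $\cR\neq\varnothing$.

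\medskip\noindent\emph{Step 3: conclusion.}
Steps 1 and 2 and (\ref{QBIG}) give
$$|\E\Phi|^{2^\kappa}\leq4k^2dq^{-d}+9q^{-d}\leq q^{-d/2},\qquad\text{so}\qquad|\E\Phi|\leq q^{-d/2^{k+1}}\leq2^{-kn}.$$
This bound survives averaging over $Q_{\kappa+1},\ldots,Q_k$. By Fourier inversion, each value of $\mathbf t$ has probability at least $2^{-k(J-d)}-2^{-kn}>2^{-kn}$. The probability that $f$ is not squarefree is at most $k^2dq^{-d}\leq2^{-kn}$. Hence each value of $\mathbf t$ is attained by some $f\in\cH_n$ of this form.

All these $f$ have the same numbers $r_j$. By (\ref{PSI}), the zeta function of $C_f$ therefore determines every $w_j$, and then every $t_j$ by induction on $j$. So there are at least $2^{k(J-d)}$ zeta functions, and (\ref{BITS}) completes the proof.
\end{proof}

\subsection{Examples}\label{EXAMPLES}

In both examples $q$ is fixed, and $j=j(n)$ satisfies $j\to\infty$ and $j/n\to0$.

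\begin{prop}{\bf (Extensions of prime degree).}\label{PRIMEDEG}
Suppose that $n$ is odd and $j$ is prime. For fixed $k\geq1$ and $a\in\Z$,
$$\Pr\big(\#C_f(\F_{q^j})\equiv a\bmod2^k\big)\longrightarrow2^{-k}\Big(1-(-1)^a\Big(\frac{q-1}{q+1}\Big)^q\Big).$$
\end{prop}

\begin{proof}
For odd prime $j$, equation (\ref{WJ}) reads
$$\#C_f(\F_{q^j})=2q^j+1-r_1-jr_j-2w_j.$$
We have $r_j=0$ except with probability $O(1/j)$. By Corollary \ref{UNIFORM}, given $r_1$, the point count is asymptotically uniform on the residue classes of the same parity as $1+r_1$. By Theorem \ref{MAIN}, $r_1$ converges in law to a binomial variable with parameters $q$ and $1/(q+1)$. Hence $\E(-1)^{r_1}\to\big(\frac{q-1}{q+1}\big)^q$, which gives the formula.
\end{proof}

Over $\F_3$, for example, each odd class has limiting probability $\frac98\cdot2^{-k}$ and each even class has limiting probability $\frac78\cdot2^{-k}$.

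\begin{prop}{\bf (No point count is common).}\label{ATOMS}
We have $\max_{N\in\Z}\Pr\big(\#C_f(\F_{q^j})=N\big)\to0$.
\end{prop}

\begin{proof}
The polynomial $h_j(\chi_f)$ determines $W_j$. Given it, the equation $\#C_f(\F_{q^j})=N$ allows at most one value of $w_j$. Apply Corollary \ref{UNIFORM} with $J=j$ and $j_0=j-1$. For each fixed $k$, the probability is at most $2^{-k}+o(1)$, uniformly in $N$. Now let $k\to\infty$.
\end{proof}

\end{document}
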